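\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\co}{\mathfrak{o}}
\newcommand{\m}{\mathfrak m}
\renewcommand{\P}{\mathbb P}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\ta}{\tilde\alpha}
\newcommand{\PX}{P_{\m_X/\m_X^2}}
\newcommand{\fl}[1]{\lfloor #1 \rfloor}
\newcommand{\ce}[1]{\lceil #1 \rceil}
\newcommand{\gi}[1]{\langle #1 \rangle}
\DeclareMathOperator{\lcm}{lcm}
\DeclareMathOperator{\cf}{cf}

\numberwithin{equation}{subsection}
\theoremstyle{plain}
\newtheorem*{main}{Theorem}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[equation]{Example}

\begin{document}
\title[The degrees of the generators]{The degrees of the generators of weighted homogeneous surface singularities}
\author{Claude}
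\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 14B05, 32S25; Secondary 14J17}
\keywords{Weighted homogeneous singularities, embedding dimension, Seifert invariants, elliptic singularities, automorphic forms}

\begin{abstract}
N\'emethi and Okuma showed that, for several families of weighted homogeneous surface singularities with rational homology sphere link, the Seifert invariants determine the degrees of the minimal generators of the coordinate ring. We prove their theorem, with all its explicit formulae, by linear algebra on binary forms. The proof also removes the Gorenstein assumption in the elliptic case, and relaxes the restriction on the order of the generic fibre.
\end{abstract}

\maketitle

\section{Introduction}

Let $G=\bigoplus_{l\ge0}G_l$ be the graded coordinate ring of a complex normal weighted homogeneous surface singularity $(X,o)$, and let $\m_X=\bigoplus_{l>0}G_l$. A minimal homogeneous generating set of $G$ has $Q(l):=\dim(\m_X/\m_X^2)_l$ elements of degree $l$. We study the polynomial
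$$\PX(t)=\sum_{l\ge1}Q(l)\,t^l,$$
whose value at $t=1$ is the embedding dimension.

Throughout, the link is a rational homology sphere with Seifert invariants $(b_0,(\alpha_i,\omega_i)_{i=1}^\nu)$, $\nu\ge3$. An invariant is called \emph{topological} if these data determine it. We write $\alpha=\lcm_i\alpha_i$ and $\ta_i=\lcm_{k\ne i}\alpha_k$, and $\co$ for the order of the generic fibre in the first homology of the link. The polynomial $\PX$ need not be topological, see (\ref{ex}). Our aim is a short proof of the following positive result.

\begin{main}
Each of the following conditions implies that $\PX(t)$ is topological.

\vspace{1mm}
(A) \ $\co<2\max_i\{\alpha/\ta_i\}$ (Theorem \ref{th:A1}). For $\co\le\min_i\{\alpha/\ta_i\}$, and in particular for $\co=1$, there is an explicit formula (Theorem \ref{th:A2}).

\vspace{1mm}
(B) \ $\nu\le5$ (Theorem \ref{th:B}).

\vspace{1mm}
(C) \ $b_0\ge\nu$ (the minimal rational case); or $b_0\ge\nu-2$ and all $\omega_i=1$ (the case of automorphic forms). Explicit formulae are given in Theorems \ref{th:MR} and \ref{th:W}.

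\vspace{1mm}
(D) \ The resolution graph is rational or elliptic (Theorem \ref{th:D}).
\end{main}

This contains the main theorem of N\'emethi and Okuma \cite{NO}. There (A) is proved for $\co\le\min_i\{\alpha/\ta_i\}$, and the elliptic graphs in (D) are assumed to be numerically Gorenstein. Parts of (C) go back to Wagreich and VanDyke \cite{Wa1,Wa2,VD}.

The proof in \cite{NO} starts from Neumann's equations for the universal abelian cover. It obtains (B) from a classification of monomial ideals, the first half of (C) from lattice point counts, and the second half from a case by case verification which is not printed. Part (D) is deduced by semicontinuity from the embedding dimension theorems of Artin, Laufer and N\'emethi \cite{Ar,La,Ne1}. Later O'Dorney \cite{OD} gave a much shorter proof of (B) directly on $\P^1$, which also produces monomial generators. Voight and Zureick-Brown \cite{VZB} found generators and relations for the rings of automorphic forms; in genus zero they use an induction which rests on a large number of computed base cases.

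We start from the description of $\m_X^2$ used in both \cite{NO} and \cite{OD}, and dualize it. Then $Q(l)$ is the dimension of an intersection of spans of vectors in general position. Part (A) follows by splitting off the degree $\ta_i$. For (B), projective equivalence leaves only chords in a plane to consider. Part (D) and the minimal rational case follow from an inequality obtained by splitting a degree into three parts; no theorem on embedding dimensions is needed. The delicate automorphic signatures are treated together, by one computation in an Artinian algebra. Besides Pinkham's description of $G$, we use only textbook facts. Other borrowed ideas are credited where they occur.

\section{Preliminaries}

\subsection{The Seifert invariants and the graded ring}
The minimal good resolution of $(X,o)$ has a central curve $E_0\cong\P^1$ with $E_0^2=-b_0$. It is met at distinct points $P_1,\dots,P_\nu$ by $\nu$ chains of rational curves, the legs. The self--intersections $-b_{i1},-b_{i2},\dots$ along the $i$-th leg are given by the negative continued fraction $\alpha_i/\omega_i=\cf[b_{i1},b_{i2},\dots]$, where $0<\omega_i<\alpha_i$ are coprime and $b_{ik}\ge2$. One has
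$$e:=-b_0+\textstyle\sum_i\omega_i/\alpha_i<0,\qquad \co=|e|\alpha .$$

Let $B_s\subset\C[x,y]$ be the space of forms of degree $s$, so $B_s=0$ for $s<0$. Choose $0\ne a_i\in B_1$ vanishing at $P_i$, and for $l\ge 0$ set
$$M_l:=\prod_ia_i^{\ce{l\omega_i/\alpha_i}},\qquad s_l:=lb_0-\sum_i\ce{l\omega_i/\alpha_i}.$$
By Pinkham \cite[\S5]{Pi}, $G$ is the graded ring $\bigoplus_l H^0\big(\P^1,\mathcal O(lb_0)(-\sum_i\ce{l\omega_i/\alpha_i}P_i)\big)$. In other words,
\begin{equation}\label{eq:G}
G_l=M_lB_{s_l},
\end{equation}
with the usual product of polynomials. Note that
\begin{equation}\label{eq:bound}
s_l\le l|e|,\quad\text{with equality if and only if }\alpha\mid l.
\end{equation}

\subsection{The sets $S(j,k)$}
For $j,k\ge0$ the integer $\ce{j\omega_i/\alpha_i}+\ce{k\omega_i/\alpha_i}-\ce{(j+k)\omega_i/\alpha_i}$ is $0$ or $1$. Let $S(j,k)$ be the set of those $i$ for which it is $1$. If $\alpha_i\mid j$, then $i\notin S(j,k)$. With $a_S:=\prod_{i\in S}a_i$ we have
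\begin{equation}\label{eq:carry}
M_jM_k=M_{j+k}\,a_{S(j,k)},\qquad s_{j+k}=s_j+s_k+|S(j,k)|.
\end{equation}

\section{The dual of $\m_X/\m_X^2$}

\subsection{The basic formula}
Fix vectors $p_i\in\C^2$ representing the points $P_i$. For $l\ge1$ define $v_i\in G_l^*$ by
$$v_i(F):=\big(F/a_i^{\ce{l\omega_i/\alpha_i}}\big)(p_i).$$
Up to a nonzero constant, this is the value at $p_i$ of $F/M_l\in B_{s_l}$. By interpolation, the $v_i$ are in \emph{general position}: any set of at most $s_l+1$ of them is linearly independent. We write $\gi S$ for the span of $\{v_i\}_{i\in S}$, and put
$$\Lambda_l:=\{\,j\mid 0<j<l,\ s_j\ge0,\ s_{l-j}\ge0\,\},\qquad S_j:=S(j,l-j).$$
If $\Lambda_l=\emptyset$, then $(\m_X^2)_l=0$, so $Q(l)=\max(0,s_l+1)$ is topological. Otherwise we set
$$n_l:=\Big|\bigcap_{j\in\Lambda_l}S_j\Big|.$$
By (\ref{eq:carry}), $|S_j|\le s_l$ for every $j\in\Lambda_l$. The data $s_l,\Lambda_l,S_j,n_l$ are all topological.

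\begin{proposition}\label{pr:dual}
If $\Lambda_l\neq\emptyset$, then $Q(l)=\dim\bigcap_{j\in\Lambda_l}\gi{S_j}$.
\end{proposition}
\begin{proof}
The space $(\m_X^2)_l$ is the sum over $j\in\Lambda_l$ of
$G_jG_{l-j}=M_l\,a_{S_j}B_{s_l-|S_j|}$.
This summand is the common kernel of $\{v_i\}_{i\in S_j}$. Now take annihilators.
\end{proof}

\begin{corollary}\label{co:point}
If $|S_j|\le1$ for some $j\in\Lambda_l$, then $Q(l)=n_l$. In particular, $Q(l)$ is topological whenever $s_l\le1$.
\end{corollary}
\begin{proof}
The space $\gi{S_j}$ is zero or a line $\C v_i$. For $k\in\Lambda_l$ we have $|S_k|\le s_l$, so by general position $v_i\in\gi{S_k}$ if and only if $i\in S_k$.
\end{proof}

\section{Restrictions on $\co$}

\subsection{The topological nature of $\PX$}

\begin{lemma}\label{le:split}
If $l>\ta_i$ and $s_l\ge\ta_i|e|$, then $j:=\ta_i$ lies in $\Lambda_l$, and $S_j\subset\{i\}$.
\end{lemma}
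\begin{proof}
Every $\alpha_k$ with $k\ne i$ divides $j$. Hence $S_j\subset\{i\}$, and
$$j|e|-s_j=\ce{j\omega_i/\alpha_i}-j\omega_i/\alpha_i\in[0,1).$$
Thus $s_j=\fl{j|e|}\ge0$. If $j|e|$ is an integer, then $\alpha_i\mid j$ and $S_j=\emptyset$. So in all cases $s_j+|S_j|\le\ce{j|e|}\le s_l$, and (\ref{eq:carry}) gives $s_{l-j}\ge0$.
\end{proof}

\begin{theorem}\label{th:A1}
If $\co<2\alpha/\ta_i$ for some $i$, then $\PX(t)$ is topological.
\end{theorem}
\begin{proof}
The assumption says that $\ta_i|e|<2$. If $s_l\ge2$, then $l|e|\ge s_l>\ta_i|e|$, so (\ref{le:split}) applies. Hence (\ref{co:point}) covers every $l$.
\end{proof}

\subsection{Explicit formulae}
The formulae of \cite[\S5]{NO} compare $G$ with an invariant ring, which we recall following \cite[\S3.3]{NO}. The first homology $H$ of the link has generators $h_0,\dots,h_\nu$ and relations $\alpha_ih_i=h_0$ ($1\le i\le\nu$) and $\sum_i\omega_ih_i=b_0h_0$, see \cite[\S1]{Neu}. It acts on $R=\C[z_1,\dots,z_\nu]$, where $z_i$ has degree $(|e|\alpha_i)^{-1}$ and transforms by the character which corresponds to $h_i$ under the linking form. Let $\m$ be the homogeneous maximal ideal of $R^H$, and write $P_{\m/\m^2}(t)=\sum_l\tilde Q(l)t^l$, where $\tilde Q(l)=\dim(\m/\m^2)_l$.

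A monomial $\prod z_i^{k_i}$ is invariant if and only if $\sum k_ih_i=0$. This means that $k_i=\alpha_il_i-l\omega_i$ for integers $l,l_i$ with $\sum l_i=lb_0$. In that case $l$ is the degree of the monomial, and $k_i\ge0$ reads $l_i\ge\ce{l\omega_i/\alpha_i}$. So $\prod z_i^{k_i}\mapsto\prod a_i^{l_i}$ identifies $R^H$ with $\bigoplus_lM_l\,\C[a_1,\dots,a_\nu]_{s_l}$, where the $a_i$ are now independent variables. By (\ref{eq:carry}), $\tilde Q(l)$ counts the monomials of degree $s_l$ in these variables which are divisible by no $a_{S_j}$, $j\in\Lambda_l$.

\begin{theorem}\label{th:A2}
Assume that $\co\le\alpha/\ta_i$ for all $i$. Let $P_0(t)$ be the sum of $t^l$ over all $l\ge1$ with $s_l=0$ and $\Lambda_l=\emptyset$.

(a) If $\co>1$, then $\PX(t)=P_{\m/\m^2}(t)=P_0(t)$.

(b) If $\co=1$, then the number $\kappa$ of distinct sets $S_j$, $j\in\Lambda_\alpha$, equals $\#\{i\mid\ta_i<\alpha\}$, and
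$$\PX(t)=P_0(t)+\max(0,2-\kappa)\,t^\alpha,\qquad P_{\m/\m^2}(t)=P_0(t)+(\nu-\kappa)\,t^\alpha.$$
\end{theorem}
\begin{proof}
By assumption, $\ta_i|e|\le1$ for all $i$. The degrees with $s_l\le0$ contribute $P_0$ to both series, since there $S_j=\emptyset$ for every $j\in\Lambda_l$.

Let $s_l\ge1$. If $l>\ta_i$ for all $i$, then (\ref{le:split}) gives a set $S_j\subset\{i\}$ for each $i$, so $Q(l)=\tilde Q(l)=0$. Otherwise $1\le s_l\le l|e|\le\ta_i|e|\le1$ for some $i$. By (\ref{eq:bound}) this forces $l=\alpha$ and $\co=1$.

It remains to take $\co=1$ and $l=\alpha$, so that $s_l=1$. For $j\in\Lambda_\alpha$ the set $S_j=\{i\mid\alpha_i\nmid j\}$ is nonempty. Hence it is a singleton $\{i\}$, and $\ta_i\le j<\alpha$. Conversely, by (\ref{le:split}) every $\{i\}$ with $\ta_i<\alpha$ occurs. Thus $\tilde Q(\alpha)=\nu-\kappa$, while $Q(\alpha)$ is the dimension of the intersection of $\kappa$ distinct lines through the origin in the plane $G_\alpha^*$.
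\end{proof}

\section{Points in general position. The case $\nu\le5$}

\subsection{Five points and six points}
We prove (B) in the refined form of \cite[\S6]{NO}.

\begin{theorem}\label{th:B}
If $\Lambda_l\ne\emptyset$ and $\nu-n_l\le5$, then $Q(l)$ is topological. Hence so is $\PX(t)$ when $\nu\le5$.
\end{theorem}
\begin{proof}
Divide $G_l^*$ by $\gi{\bigcap_jS_j}$ and discard these $n_l$ indices. We are left with at most five points in general position in $\P^s$, where $s=s_l-n_l$, and with sets $S_j$ of size at most $s$ which have no common element. By (\ref{pr:dual}), we need the dimension of the intersection of their spans.

If $s\ge3$, there are at most $s+2$ points. Any two such ordered configurations are projectively equivalent, so the dimension does not depend on the $P_i$.

Let $s\le2$. If some $|S_j|\le1$, the intersection is empty, as in (\ref{co:point}). Otherwise $s=2$ and the spans are chords, at least two of them distinct. Exactly two chords meet in one point. Among three or more, some two share an endpoint; this is their only common point, and it does not lie on all the chords, so the intersection is empty.
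\end{proof}

\begin{example}\label{ex}
(\cite[\S8]{NO}; the description by chords appears in \cite{OD}.) Let $b_0=2$, $(\alpha_i)=(2,2,3,3,7,7)$ and all $\omega_i=1$. For $l=42$ we have $s_l=2$, and the sets $S_j$ are $\{1,2\}$, $\{3,4\}$, $\{5,6\}$, attained at $j=21,14,6$. So $Q(42)$ is $1$ or $0$ according as three chords of a conic are concurrent or not. Here $\nu=6$ and $\co=2=2\alpha/\ta_i$ for all $i$. Thus the constants in (A) and (B) are both sharp.
\end{example}

\section{Rational and elliptic singularities}

\subsection{A graph on $\Lambda_l$}
Join two elements $j<k$ of $\Lambda_l$ by an edge if
$$s_j+s_{k-j}+s_{l-k}\ge-1.$$
In particular, they are joined whenever $s_{k-j}\ge-1$. O'Dorney \cite[\S6]{OD} observed that two sets whose union has at most $s_l+1$ elements may be replaced by their intersection. The edges supply such pairs.

\begin{proposition}\label{pr:graph}
Let $\Lambda_l\ne\emptyset$. If $\Lambda_l$ is connected, then $Q(l)=n_l$. If it has two components, then $Q(l)$ is topological.
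\end{proposition}
\begin{proof}
Let $j<k$ be joined. The product $M_jM_{k-j}M_{l-k}$ is divisible both by $M_jM_{l-j}=M_la_{S_j}$ and by $M_kM_{l-k}=M_la_{S_k}$. Comparing degrees, we get
$$|S_j\cup S_k|\le s_l-s_j-s_{k-j}-s_{l-k}\le s_l+1.$$
So the $v_i$ with $i\in S_j\cup S_k$ are independent, and a vector of $\gi{S_j}\cap\gi{S_k}$ has the same expansion in $\{v_i\}_{i\in S_j}$ as in $\{v_i\}_{i\in S_k}$. Following the edges of a component $\Lambda'$, we obtain $\bigcap_{j\in\Lambda'}\gi{S_j}=\gi U$, where $U=\bigcap_{j\in\Lambda'}S_j$. With one component, $Q(l)=|U|=n_l$. With two components, giving sets $U$ and $U'$,
\[Q(l)=\dim\big(\gi U\cap\gi{U'}\big)=|U|+|U'|-\min(|U\cup U'|,\,s_l+1).\qedhere\]
\end{proof}

\subsection{Rational and elliptic graphs}
For a cycle $Z$ supported on the exceptional curve put $\chi(Z)=-Z\cdot(Z+K)/2$, where $K$ is the canonical class. Recall that the resolution graph is \emph{rational} if $\min_{Z>0}\chi(Z)=1$, and \emph{elliptic} if this minimum is $0$. The next lemma is known (cf. \cite{To} and \cite[\S11]{Ne2}); we include a proof.

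\begin{lemma}\label{le:chi}
For every $n\ge1$ there is a cycle $Z_n>0$ with $\chi(Z_n)=\sum_{k=0}^{n-1}(s_k+1)$.
\end{lemma}
\begin{proof}
For $n\ge0$, let $Z_n$ have coefficient $c_0=n$ on $E_0$. On a leg $E_1,\dots,E_r$ with $E_k^2=-b_k$, give it the coefficients $c_k=\ce{\theta_kc_{k-1}}$, where $\theta_k=1/\cf[b_k,\dots,b_r]\in(0,1)$. Then $Z_n\cdot E_0=-s_n$. Since $b_k-\theta_{k+1}=1/\theta_k$ (with $\theta_{r+1}=0$), we also have $Z_n\cdot E_k=c_{k-1}-\fl{c_k/\theta_k}$.

When $n$ grows by $1$, each $c_k$ grows by $0$ or $1$. If $c_k$ grows ($k\ge1$), then so does $c_{k-1}$, and the old values satisfy $\theta_kc_{k-1}\le c_k<\theta_k(c_{k-1}+1)$, that is, $Z_n\cdot E_k=0$. So $C=Z_{n+1}-Z_n$ is a reduced connected tree of rational curves, and $Z_n\cdot C=-s_n$. Hence $\chi(Z_{n+1})-\chi(Z_n)=\chi(C)-Z_n\cdot C=1+s_n$. Finally, $Z_0=0$.
\end{proof}

\begin{theorem}\label{th:D}
If the resolution graph is rational or elliptic, then $\PX(t)$ is topological. In the rational case, $Q(l)=n_l$ whenever $\Lambda_l\ne\emptyset$.
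\end{theorem}
\begin{proof}
Suppose that $s_n\le-2$. By (\ref{le:chi}),
$$2\chi(Z_{n+1})=\sum_{k=0}^n(s_k+s_{n-k}+2),$$
and by (\ref{eq:carry}) every term is at most $s_n+2\le0$. In the rational case this is impossible, so any two elements of $\Lambda_l$ are joined. In the elliptic case every term must vanish:
\begin{equation}\label{eq:sym}
s_n\le-2\quad\Longrightarrow\quad s_k+s_{n-k}=-2\ \text{ for } 0\le k\le n.
\end{equation}
If $j<k<h$ lay in three different components of $\Lambda_l$, then $s_{k-j}$, $s_{h-k}$ and $s_{h-j}$ would all be at most $-2$, contradicting (\ref{eq:sym}) for $n=h-j$. Now apply (\ref{pr:graph}).
\end{proof}

\subsection{Minimal rational singularities}
For coprime $0<b<a$ write $a/b=\cf[u_1,\dots,u_\rho]$ with $u_k\ge2$. Let $r_k/q_k=\cf[u_1,\dots,u_k]$ in lowest terms, so that $2\le r_1<\dots<r_\rho$, and put $f_{a,b}(t):=\sum_{k=1}^\rho t^{r_k}$. We use the classical Hirzebruch--Jung description of a plane cone \cite[\S1.6]{Oda}: the irreducible elements of the semigroup $\{(r,q)\in\Z^2\mid0\le q\le rb/a\}$ are $(1,0)$ and the points $(r_k,q_k)$.

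\begin{theorem}\label{th:MR}
If $b_0\ge\nu$, then, with $\beta_i=\alpha_i-\omega_i$,
$$\PX(t)=(b_0-\nu+1)\,t+\sum_{i=1}^\nu f_{\alpha_i,\beta_i}(t).$$
\end{theorem}
\begin{proof}
We have $Q(1)=s_1+1=b_0-\nu+1$, and $s_k\ge ks_1\ge0$ for all $k$. So for $l\ge2$ the graph $\Lambda_l=\{1,\dots,l-1\}$ is complete, and $Q(l)=n_l$.

Fix $i$ and put $\theta=\beta_i/\alpha_i$. As $\ce{j\omega_i/\alpha_i}=j-\fl{j\theta}$, the index $i$ lies in every $S_j$ if and only if $\fl{j\theta}+\fl{(l-j)\theta}<\fl{l\theta}$ for all $0<j<l$. This says exactly that $(l,\fl{l\theta})$ is irreducible in the semigroup attached to $(a,b)=(\alpha_i,\beta_i)$. A point $(l,q)$ with $0\le q<\fl{l\theta}$ is reducible, being $(1,0)+(l-1,q)$. So $i$ contributes to $n_l$ precisely when $l$ is one of the $r_k$.
\end{proof}

\subsection{Rings of automorphic forms}
The ring of automorphic forms of a Fuchsian group of genus zero, with elliptic points of orders $\alpha_i$ and with $\delta$ cusps, has Seifert invariants $\omega_i=1$ and $b_0=\nu-2+\delta$, see \cite{Wa2}.

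\begin{theorem}\label{th:W}
Assume that all $\omega_i=1$, that $\delta:=b_0-\nu+2\ge0$, and that $\alpha_1\le\dots\le\alpha_\nu$.

(I) One has $\PX(t)=f(t)+\sum_i(t^2+t^3+\dots+t^{\alpha_i})$ in the following cases:
$$
\begin{array}{l|l}
 & f(t)\\ \hline
\delta\ge2 & (b_0-\nu+1)t\\
\delta=1 & -t^2+(\nu-2)t^3\\
\delta=0,\ \nu\ge4,\ \sum\alpha_i\ge11 & -3t^2+(\nu-5)t^3\\
\delta=0,\ \nu=3,\ \alpha_1\ge3,\ \sum\alpha_i\ge12 & -3t^2-2t^3-t^4\\
\delta=0,\ \nu=3,\ \alpha_1=2,\ \alpha_2\ge4,\ \sum\alpha_i\ge13 & -3t^2-2t^3-t^4-t^5\\
\delta=0,\ \nu=3,\ \alpha_1=2,\ \alpha_2=3,\ \alpha_3\ge9 & -3t^2-2t^3-t^4-t^5-t^7
\end{array}
$$

(II) Twelve signatures remain, all with $\delta=0$ and with $X$ a hypersurface. For $(2,2,2,2,2)$ one has $\PX(t)=2t^2+t^5$. The other eleven are:
$$
\begin{array}{l|cccc}
\PX(t)&m=2&m=3&m=4&m=6\\ \hline
t^m+t^{2m+2}+t^{3m+3}&(2,2,2,3)&(3,3,4)&(2,4,5)&(2,3,7)\\
t^m+t^{m+2}+t^{2m+3}&(2,2,2,4)&(3,3,5)&(2,4,6)&(2,3,8)\\
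t^m+t^{m+1}+t^{2m+2}&(2,2,3,3)&(3,4,4)&(2,5,5)&
\end{array}
$$
\end{theorem}

Put $N_l:=\#\{i\mid\alpha_i\ge l\}$, so that the sum in (I) is $\sum_{l\ge2}N_lt^l$. The case $\delta\ge2$ is contained in (\ref{th:MR}), because $\alpha_i/(\alpha_i-1)=\cf[2,\dots,2]$ has $r_k=k+1$. The rest splits into two cases.

\begin{proof}[Proof when $\delta=1$, or $\delta=0$ and $\nu\ge5$]
Here
$$s_1=\delta-2<0,\qquad s_2=\nu+2\delta-4\ge1,\qquad s_3=\nu+3\delta-6+N_3.$$
The only signature with $s_3<0$ is $(2,2,2,2,2)$ with $\delta=0$. For it, $s_{2k}=k$ and $s_{2k+1}=k-2$. So $\Lambda_2=\Lambda_5=\emptyset$, while in every other positive degree with $s_l\ge0$ we have $2\in\Lambda_l$ and $S_2=\emptyset$. This gives $2t^2+t^5$.

Otherwise $s_l\ge0$ for all $l\ge2$, by (\ref{eq:carry}). Hence $Q(1)=0$, $Q(2)=s_2+1$ and $Q(3)=s_3+1$. For $l\ge4$, the vertex $2$ of $\Lambda_l=\{2,\dots,l-2\}$ is joined to all the others, since $s_2\ge1$ and $s_1\ge-2$. So $Q(l)=n_l$. If $\alpha_i\ge l$, then $i$ lies in every $S_j$. If $\alpha_i=l-1$, then $i\notin S_2$. If $\alpha_i\le l-2$, then $i\notin S_{\alpha_i}$. Thus $n_l=N_l$, and $f(t)=(2\delta-3)t^2+(\nu+3\delta-5)t^3$.
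\end{proof}

In the last case we pass to a hypersurface section and describe it by a hyperplane in an Artinian Gorenstein algebra. This device, and the resulting trichotomy $d=1$, $d=2$, $d\ge3$, are modelled on the theory of minimally elliptic singularities (cf. \cite{La}, \cite[Chapter 4]{Re}, \cite{BC}). We use no result from that theory.

\begin{proof}[Proof when $\delta=0$ and $\nu\le4$]
(a) \emph{The lowest degree.} We have $|e|=\nu-2-\sum_i1/\alpha_i>0$ and $s_1=-2$. From $\ce{l/\alpha_i}\le(l-1)/\alpha_i+1$ we get $s_l\ge(l-1)|e|-2$. Hence $s_l\ge-1$ for $l\ge2$.

Put $m=2$ if $\nu=4$. For $\nu=3$ put $m=3$ if $\alpha_1\ge3$, put $m=4$ if $\alpha_1=2$ and $\alpha_2\ge4$, and put $m=6$ if $(\alpha_1,\alpha_2)=(2,3)$. Since $\sum_i1/\alpha_i<\nu-2$, these cases are exhaustive, and the numbers $\alpha_i^0=\min(\alpha_i,m)$ form, respectively, the Euclidean signatures
$$(2,2,2,2),\quad(3,3,3),\quad(2,4,4),\quad(2,3,6).$$
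These satisfy $\sum_i1/\alpha_i^0=\nu-2$ and $\lcm_i\alpha_i^0=m$. For $0<l\le m$ we therefore have $s_l=\sum_i(l/\alpha_i^0-\ce{l/\alpha_i^0})$, which is negative for $l<m$ and zero for $l=m$. So the lowest nonzero part of $\m_X$ is $G_m=\C M_m$. The set $I:=\{i\mid\alpha_i>m\}$ is nonempty, and $\alpha_i\mid m$ for $i\notin I$.

\vspace{1mm}
(b) \emph{The quotient $\bar\m:=\m_X/M_mG$.} For $i\in I$ put $d_i=\alpha_i-m$, and set
$$A:=\prod_{i\in I}\C[\epsilon_i]/(\epsilon_i^{d_i}),\qquad d:=\dim A=\sum_{i\in I}d_i.$$
Grade $A[T]=\prod_{i\in I}\C[\epsilon_i,T_i]/(\epsilon_i^{d_i})$, where $T=(T_i)_{i\in I}$, by $\deg T_i=\alpha_i$ and $\deg\epsilon_i=-1$. Define a degree preserving linear map $\phi\colon\m_X\to TA[T]$ as follows. For $F\in G_l$, the $i$-th component of $\phi(F)$ is
$$v_i(F)\,\epsilon_i^rT_i^q,\qquad\text{where } l=q\alpha_i-r,\quad 0\le r<\alpha_i.$$
This map is multiplicative. Indeed, let $F\in G_j$ and $F'\in G_k$. If $i\notin S(j,k)$, then the exponents $q$ and $r$ add, and $v_i(FF')=v_i(F)v_i(F')$. If $i\in S(j,k)$, then $v_i(FF')=0$, while the two exponents of $\epsilon_i$ add up to at least $\alpha_i>d_i$.

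The target $TA[T]$ vanishes in degrees $\le m$. Let $l>m$ and $S=S(m,l-m)\subset I$. An index $i\in I$ lies in $S$ if and only if $\ce{(l-m)/\alpha_i}=q$, that is, if and only if $r<d_i$. So in degree $l$ the map $\phi$ is just
$$(v_i)_{i\in S}\colon G_l\to\C^S,\qquad\text{and}\qquad |S|=s_l-s_{l-m}$$
by (\ref{eq:carry}). Its kernel consists of the multiples of $M_la_S=M_mM_{l-m}$, so it equals $M_mG_{l-m}$. If $l\ge m+2$, then $|S|\le s_l+1$ and the map is onto. If $l=m+1$, then $S=I$, $r=d_i-1$, and $|S|=s_l+2$. By general position, the image is then a hyperplane whose equation has all its coefficients $\lambda_i$ nonzero.

Let $\lambda\colon A\to\C$ send $g$ to $\sum_i\lambda_i\cdot(\text{coefficient of }\epsilon_i^{d_i-1}\text{ in }g)$, and let $V=\ker\lambda$. We have shown that $\bar\m\cong VT\oplus AT^2\oplus AT^3\oplus\cdots$, compatibly with products. Since $\m_X/\m_X^2\cong\C M_m\oplus\bar\m/\bar\m^2$, we obtain an isomorphism of graded spaces
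\begin{equation}\label{eq:cot}
\m_X/\m_X^2\cong\C M_m\oplus VT\oplus(A/V^2)\,T^2\oplus(A/VA)\,T^3.
\end{equation}
Here $V^2$ and $VA$ denote the linear spans of the products.

\vspace{1mm}
(c) \emph{If $d\ge3$, then $V^2=A$.} The form $(g,h)\mapsto\lambda(gh)$ on $A$ is nondegenerate, because all $\lambda_i\ne0$. For this form $V^\perp=\C\cdot1$. Suppose that $g\ne0$ is orthogonal to $V^2$. Then $gV\subset\C\cdot1$. Either $1\in gV$, or $gV=0$ and $g\in V^\perp$. In both cases $g$ is a unit, so $d-1=\dim gV\le1$. This proves the claim.

Thus for $d\ge3$ the last two summands of (\ref{eq:cot}) vanish, and
$$\PX(t)=t^m-t^{m+1}+\sum_{l>m}N_lt^l,\qquad f(t)=t^m-t^{m+1}-\sum_{l=2}^mN_lt^l.$$
For $m=2,3,4,6$ the sequence $(N_2,\dots,N_m)$ is $(4)$, $(3,3)$, $(3,2,2)$, $(3,2,1,1,1)$, and $\sum\alpha_i-d$ is $8,9,10,11$, respectively. This completes (I).

\vspace{1mm}
(d) \emph{The cases $d\le2$.} If $d=1$, then $A=\C$, $V=0$ and $\deg T=m+1$. If $A=\C[\epsilon]/(\epsilon^2)$, then $V=V^2=\C\cdot1$, $VA=A$ and $\deg T=m+2$. If $A=\C\times\C$, then $V$ is spanned by a unit, so $\dim V^2=1$ and $VA=A$, and $\deg T=m+1$. In these three cases (\ref{eq:cot}) gives the three rows of the table in (II).
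\end{proof}

\begin{thebibliography}{99}

\bibitem{Ar} M.~Artin, \emph{On isolated rational singularities of surfaces}, Amer. J. Math. \textbf{88} (1966), 129--136.

\bibitem{BC} K.~Behnke and J.~A.~Christophersen, \emph{Obstructions and hypersurface sections (minimally elliptic singularities)}, Trans. Amer. Math. Soc. \textbf{335} (1993), 175--193.

\bibitem{La} H.~B.~Laufer, \emph{On minimally elliptic singularities}, Amer. J. Math. \textbf{99} (1977), 1257--1295.

\bibitem{Ne1} A.~N\'emethi, \emph{``Weakly'' elliptic Gorenstein singularities of surfaces}, Invent. Math. \textbf{137} (1999), 145--167.

\bibitem{Ne2} A.~N\'emethi, \emph{On the Ozsv\'ath--Szab\'o invariant of negative definite plumbed 3-manifolds}, Geom. Topol. \textbf{9} (2005), 991--1042.

\bibitem{NO} A.~N\'emethi and T.~Okuma, \emph{The embedding dimension of weighted homogeneous surface singularities}, J. Topol. \textbf{3} (2010), 643--667; arXiv:0910.4035.

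\bibitem{Neu} W.~D.~Neumann, \emph{Abelian covers of quasihomogeneous surface singularities}, Proc. Sympos. Pure Math. \textbf{40}, Part 2 (1983), 233--243.

\bibitem{Oda} T.~Oda, \emph{Convex bodies and algebraic geometry}, Springer, 1988.

\bibitem{OD} E.~O'Dorney, \emph{Canonical rings of $\mathbb Q$-divisors on $\P^1$}, Ann. Comb. \textbf{19} (2015), 765--784; arXiv:1407.4660.

\bibitem{Pi} H.~Pinkham, \emph{Normal surface singularities with $\C^*$ action}, Math. Ann. \textbf{227} (1977), 183--193.

\bibitem{Re} M.~Reid, \emph{Chapters on algebraic surfaces}, in: Complex algebraic geometry, IAS/Park City Math. Ser. \textbf{3}, Amer. Math. Soc., 1997.

\bibitem{To} M.~Tomari, \emph{Maximal-ideal-adic filtration on $R^1\psi_*\mathcal O_{\tilde V}$ for normal two-dimensional singularities}, Adv. Stud. Pure Math. \textbf{8} (1987), 633--647.

\bibitem{VD} F.~VanDyke, \emph{Generators and relations for finitely generated graded normal rings of dimension two}, Illinois J. Math. \textbf{32} (1988), 115--150.

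\bibitem{VZB} J.~Voight and D.~Zureick-Brown, \emph{The canonical ring of a stacky curve}, Mem. Amer. Math. Soc. \textbf{277} (2022); arXiv:1501.04657.

\bibitem{Wa1} P.~Wagreich, \emph{Algebras of automorphic forms with few generators}, Trans. Amer. Math. Soc. \textbf{262} (1980), 367--389.

\bibitem{Wa2} P.~Wagreich, \emph{Automorphic forms and singularities with $\C^*$-action}, Illinois J. Math. \textbf{25} (1981), 359--382.

\end{thebibliography}

\end{document}
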